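\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{One $A_\infty$ structure for all Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cohomology of any differential graded algebra over a field carries a single $A_\infty$ structure which recovers all Massey products at once, up to an error lying in a subspace that does not depend on any choice. The error cannot be removed from order four on: whether one structure detects all Massey products of a finite complex can be equivalent to the solvability of any given system of Diophantine equations. We also give a sharp condition for exact recovery, and prove that on singular cohomology every structure is induced by a contraction.
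\end{abstract}

\section{Introduction}

The Massey products \cite{Massey,May} of a differential graded algebra (DGA) $A$ are among the most computable of its invariants beyond the cohomology algebra $H$, and they are the usual way to show that $A$ is not formal \cite{DGMS}. They are partially defined and multivalued. The minimal $A_\infty$ structures on $H$ found by Kadeishvili \cite{Kad} have the opposite features. Their multiplications $m_n$ are multilinear and everywhere defined, but they depend on choices.

Buijs, Moreno-Fern\'andez and Murillo compared the two notions in \cite[Thm.~2.1]{BMM}. Given $x\in\langle x_1,\dots,x_n\rangle$, their theorem states that (i) some structure, chosen for this particular $x$, satisfies $\pm m_n(x_1,\dots,x_n)=x$, and that (ii) every structure satisfies this equation modulo $\sum_{j<n}\Img m_j$. The latter space depends on the structure, and the error may be a class that has nothing to do with products of any order (Example \ref{bad}).

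Here we ask what a single structure can do for all Massey products together. Let $D_n\subset H$ be the space of classes which become boundaries in the part of word length at most $n$ of the bar construction of $A$. The filtration
$$0=D_1\subset D_2=H\cdot H\subset D_3\subset\cdots$$
is an invariant of $A$. Its union is the kernel of the suspension map, which Gugenheim and May described by means of matric Massey products \cite{GM}. Throughout, $\varepsilon=(-1)^{1+|x_{n-1}|+|x_{n-3}|+\cdots}$.

\begin{thm}[Theorem \ref{uniform}]\label{A}
Let $A$ be any DGA over a field.
\begin{itemize}
\item[(i)] Every $A_\infty$ structure on $H$ satisfies $D_n\subset\sum_{j\le n}\Img m_j$, and there is one for which equality holds for all $n$.
\item[(ii)] For this one structure, for all $n\ge3$, all $x_1,\dots,x_n$ and all $x\in\langle x_1,\dots,x_n\rangle$,
$$\varepsilon\,m_n(x_1,\dots,x_n)-x\in D_{n-1}.$$
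\end{itemize}
If $A$ is commutative and the characteristic is zero, this can be taken to be a $C_\infty$ structure.
\end{thm}

With a possibly different structure, any number of Massey product elements can be recovered with no error, under a condition which involves only consecutive entries.

\begin{thm}[Theorem \ref{exact}]\label{B}
Let $x^\alpha\in\langle x^\alpha_1,\dots,x^\alpha_{n_\alpha}\rangle$ be a finite or infinite family of elements of Massey products. If the tensors $x^\alpha_i\otimes x^\alpha_{i+1}$, for all $\alpha$ and $i$, are linearly independent, then one $A_\infty$ structure recovers every $x^\alpha$.
\end{thm}

This hypothesis is the weakest possible linear condition even for a single tuple of non-zero classes (Example \ref{sharp}). In particular, part (i) of \cite[Thm.~2.1]{BMM} needs some hypothesis of this kind.

For a general DGA, a structure recovering a given element need not come from a contraction through the homotopy transfer theorem \cite[Ex.~2.8]{BMM}. For singular cochains this difficulty disappears, so that the structures of Theorems \ref{A} and \ref{B} are given by Merkulov's formulas \cite{Merk}.

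\begin{thm}[Theorem \ref{cochains}]\label{C}
If $X$ is a connected CW complex of finite type, then every $A_\infty$ structure on $\widetilde H^*(X;\K)$ is induced by a contraction of the reduced singular cochains of $X$.
\end{thm}

One would like to go further and find a structure with $\pm m_n(x_1,\dots,x_n)\in\langle x_1,\dots,x_n\rangle$ whenever this set is non-empty. According to \cite[Thm.~3.1]{LPWZ} every contraction should give one, and \cite[Ex.~2.6]{BMM} exhibits a contraction which does not. We show that there may be no good choice at all, and that the obstruction can be an arbitrary Diophantine problem.

\begin{thm}[Theorem \ref{universal}]\label{D}
Let $n\ge4$ and let $\mathcal S$ be a finite system of polynomial equations with integer coefficients. There is a finite simply connected complex $X$ such that, for every field $\K$, the following are equivalent: some $A_\infty$ structure on $\widetilde H^*(X;\K)$ detects all Massey products; some structure detects all those of order $n$; the system $\mathcal S$ has a solution in $\K$.
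\end{thm}

The proof shows that, for every $n\ge 4$ and over every field, $D_{n-1}$ cannot be replaced in Theorem \ref{A} by $D_{n-2}$, even after adding to the latter all Massey products of non-zero classes (Corollary \ref{optimal}). The least dimension of a simply connected complex on which no structure detects all Massey products is six (Example \ref{six}).

Besides \cite{BMM}, the closest earlier work is that of Markl \cite{Markl}. Under a linear independence assumption, he identifies a strictly defined Massey product with the set of values of $\pm m_n$ as the structure varies. Flynn-Connolly and Moreno-Fern\'andez \cite{FM} carry the comparison of \cite{BMM} over to algebras over Koszul operads. In these works the structure is adjusted to one product at a time. Markl and Rogers \cite{MR} characterize transferred structures up to isotopy, whereas Theorem \ref{C} concerns equality of structures.

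\subsection{Preliminaries}

We work over a field $\K$ with $\Z$-graded objects and differentials of degree $1$. Algebras need not have a unit, and no unitality condition is imposed on $A_\infty$ algebras or their morphisms. The DGA of a pointed space is that of its normalized singular cochains vanishing at the base point.

The shift $s$ lowers degrees by one. We write $TV=\bigoplus_{k\ge1}V^{\otimes k}$ for the tensor coalgebra, $\Delta$ for deconcatenation and $\pi\colon TV\to V$ for the projection. Tensors are written as words. An $A_\infty$ algebra $M$ is given by a codifferential $\delta$ on $T(sM)$, which is determined by $b=\pi\delta$. The restriction $b_n$ of $b$ to words of length $n$ corresponds to $m_n$ by
$$b_n(sx_1\cdots sx_n)=\varepsilon\, s\,m_n(x_1,\dots,x_n).$$
For a DGA $A$ this gives the bar construction, with $b^A_1(sa)=-s\,da$ and $b^A_2(sa\,sa')=s(\bar aa')$, where $\bar a=(-1)^{|a|+1}a$. An $A_\infty$ morphism is a morphism of the associated differential coalgebras.

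From now on $H=H(A)$ and $V=sH$. By an \emph{$A_\infty$ structure on $H$}, or simply a \emph{structure}, we mean a codifferential $\delta$ on $TV$ with $b_1=0$ which admits an $A_\infty$ morphism to $A$ inducing the identity of $H$. These are the structures produced by Kadeishvili's algorithm, called canonical in \cite{Markl}. Such a \emph{connecting morphism} amounts to a map $j\colon TV\to sA$ of degree zero which sends each element of $V$ to a representative and satisfies
\begin{equation}\label{connecting}
j\delta=b_1^Aj+b_2^A(j\otimes j)\Delta .
\end{equation}

A linear map $f\colon TV\to V$ of degree zero with $f|_V=\id$ determines a coalgebra automorphism $F$ with $\pi F=f$, called an \emph{isotopy}. Explicitly,
$$F(w)=\sum f(w_1)\cdots f(w_r),$$
where the sum is over the ways of cutting the word $w$ into non-empty blocks $w_1,\dots,w_r$. Isotopies form a group, fix $V$ pointwise and preserve each $T^{\le n}V$. We use the following known facts; see \cite{Kad} and the strong minimal model theorem of \cite{Markl} for (i), and \cite{Keller,LH} for (ii) and (iii).

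\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] Structures on $H$ exist. If $\delta$ is one of them, then the structures on $H$ are exactly the codifferentials $F^{-1}\delta F$, with $F$ an isotopy.
\item[(ii)] For each structure there is also an $A_\infty$ morphism $A\to H$ inducing the identity of $H$.
\item[(iii)] Every $A_\infty$ algebra with $m_1=0$ is a structure on the cohomology of some DGA.
\end{itemize}
\end{theorem}

Massey products make sense in any $A_\infty$ algebra $M$, see \cite{Sta,LW}. Let $x_1,\dots,x_n$, with $n\ge3$, be homogeneous cohomology classes and put $v_i=sx_i$. Consider elements $a_{ij}\in sM$, for $0\le i<j\le n$, of degree $|v_{i+1}|+\dots+|v_j|$, such that $a_{i-1,i}$ represents $v_i$. Set
$$\hat a_{ij}=\sum_{i=i_0<\dots<i_r=j}a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{r-1}i_r}\in T(sM).$$
The $a_{ij}$ form a \emph{defining system} if $b(\hat a_{ij})=0$ for all $(i,j)\neq(0,n)$. Reading $\hat a_{ii}$ as the empty word, we have $\delta\hat a_{ij}=\sum_{i\le k<l\le j}\pm\,\hat a_{ik}\,b(\hat a_{kl})\,\hat a_{lj}$. Hence a defining system satisfies
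\begin{equation}\label{cycle}
\delta\hat a_{ij}=0\quad\text{for }(i,j)\ne(0,n),\qquad \delta\hat a_{0n}=b(\hat a_{0n}).
\end{equation}
The class of the cocycle $b(\hat a_{0n})$ is the \emph{value} of the system, and it does not depend on $a_{0n}$. The Massey product $\langle x_1,\dots,x_n\rangle$ is the set of all $x$ such that $sx$ is a value. For a DGA, after removing $s$, the equations read $da_{ij}=\sum_k\bar a_{ik}a_{kj}$, so this is the classical definition. The next lemma is well known.

\begin{lemma}\label{invariance}
The Massey products of $A$ coincide with those computed in any structure on $H$.
\end{lemma}

\begin{proof}
Let $\Phi$ be an $A_\infty$ morphism and $\{a_{ij}\}$ a defining system in its source. Put $a'_{ij}=\pi\Phi(\hat a_{ij})$. Since $\Delta\hat a_{ij}=\sum_{i<k<j}\hat a_{ik}\otimes\hat a_{kj}$, we have $\hat a'_{ij}=\Phi(\hat a_{ij})$. By (\ref{cycle}), $\{a'_{ij}\}$ is a defining system whose value is the image of that of $\{a_{ij}\}$. Apply this to morphisms $H\to A$ and $A\to H$ inducing the identity.
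\end{proof}

Following \cite{BMM}, a structure \emph{recovers} $x\in\langle x_1,\dots,x_n\rangle$ if $\pm m_n(x_1,\dots,x_n)=x$, and it \emph{detects} a Massey product if it recovers one of its elements. When we speak of detecting all Massey products, we mean all the non-empty ones. In our positive results the sign is always $\varepsilon$, and the negative ones hold for either sign.

\begin{definition}
For $n\ge1$, let $D_n\subset H$ be the subspace such that $sD_n$ is the kernel of the map $V=H(sA)\to H(T^{\le n}(sA),\delta)$.
\end{definition}

Equivalently, $sD_n$ is the part of the first column of the Eilenberg--Moore spectral sequence killed by the first $n-1$ differentials. A connecting morphism induces a quasi-isomorphism $T^{\le n}V\to T^{\le n}(sA)$, as one sees by filtering by word length. Thus, for every structure $\delta$,
\begin{equation}\label{Dn}
sD_n=V\cap\delta(T^{\le n}V).
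\end{equation}
By (\ref{cycle}), $D_n$ contains all Massey products of order at most $n$.

\section{Recovering Massey products simultaneously}

Our first result is that the error spaces $\sum_{j\le n}\Img m_j$ have a least possible value, and that one structure attains it for all $n$.

\begin{theorem}\label{uniform}
Let $A$ be any DGA.
\begin{itemize}
\item[(i)] Every structure on $H$ satisfies $D_n\subset\sum_{j\le n}\Img m_j$, and there is one for which equality holds for all $n$.
\item[(ii)] For this structure, $\varepsilon\,m_n(x_1,\dots,x_n)-x\in D_{n-1}$ whenever $x\in\langle x_1,\dots,x_n\rangle$.
\end{itemize}
If $A$ is commutative and $\K$ has characteristic zero, this can be taken to be a $C_\infty$ structure.
\end{theorem}

\begin{proof}
(i) Let $\delta$ be any structure and put $B_n=\delta(T^{\le n}V)$. By (\ref{Dn}),
$$sD_n=V\cap B_n\subset\pi B_n=b(T^{\le n}V),$$
which is the first assertion.

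We now construct a linear map $g\colon TV\to V$ of degree zero such that
\begin{equation}\label{retraction}
g|_V=\id,\qquad g(B_n)\subset sD_n\quad\text{for all }n.
\end{equation}
As $B_1=0$, we start with the identity on $V+B_1=V$. Suppose that $g$ is defined on $V+B_{n-1}$ and that $g(B_k)\subset sD_k$ for $k<n$. Since $B_{n-1}\subset B_n$,
$$(V+B_{n-1})\cap B_n=(V\cap B_n)+B_{n-1}=sD_n+B_{n-1},$$
and $g$ sends this space into $sD_n$. Choose a graded complement $C_n$ of it in $B_n$. Then $V+B_n=(V+B_{n-1})\oplus C_n$, and setting $g(C_n)=0$ gives $g(B_n)\subset sD_n$. This defines $g$ on $\bigcup_n(V+B_n)$, and we extend it arbitrarily to $TV$.

Let $G$ be the isotopy with $\pi G=g$. The structure $\delta'=G\delta G^{-1}$ has $b'=g\delta G^{-1}$, and therefore
$$b'(T^{\le n}V)=g(B_n)\subset sD_n\quad\text{for all }n.$$

(ii) By Lemma \ref{invariance}, $sx=b'(\hat a_{0n})$ for a defining system in the structure $\delta'$. Since $\hat a_{0n}-v_1\cdots v_n\in T^{\le n-1}V$, we get $sx-b'(v_1\cdots v_n)\in b'(T^{\le n-1}V)=sD_{n-1}$.

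Finally, let $A$ be commutative and let $\K$ have characteristic zero. We may start with a $C_\infty$ structure \cite{CG}, that is, with a $\delta$ which is also a derivation of the shuffle product. Let $\mathfrak e$ be the first Eulerian idempotent, the convolution logarithm of the identity of the shuffle Hopf algebra \cite[\S4.5]{Loday}. It is the identity on $V$, preserves word length and kills shuffle products of non-empty words. It commutes with $\delta$, because it is built from the product and the coproduct. Hence $g\mathfrak e$ also satisfies (\ref{retraction}), and we may use it in place of $g$. As $g\mathfrak e$ kills shuffle products, the corresponding isotopy preserves the shuffle product, so $\delta'$ is again a derivation.
\end{proof}

In \cite[Cor.~2.2]{BMM} exact recovery is obtained when $m_k=0$ for all $k<n$, which by Theorem \ref{uniform} means that $D_{n-1}=0$. For our structure, vanishing in a single degree is enough.

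\begin{corollary}
There is a structure on $H$ which, for every $n$, recovers every element of a Massey product of order $n$ lying in a degree in which $D_{n-1}$ is zero.\qed
\end{corollary}

\begin{remark}
The proof of (ii) applies to any $w\in V^{\otimes n}$ and $\Phi\in T^{\le n-1}V$ with $\delta'(w+\Phi)\in V$. It gives $\delta'(w+\Phi)\equiv b'_n(w)$ modulo $sD_{n-1}$. Thus the multiplications of this one structure induce all the differentials of the Eilenberg--Moore spectral sequence which land in the first column.
\end{remark}

For other structures, the error need not lie in any $D_n$.

\begin{example}\label{bad}
Let $V$ have a basis $v_1,v_2,v_3,v_4,z,c,e$ in degrees $2,2,2,2,4,7,9$. Put $b(v_1z)=c$, and let $b$ vanish on all other monomials. This is a DGA with zero differential. We have $sD_n=\K c$ for all $n\ge2$, and $\langle x_1,x_2,x_3,x_4\rangle=\{0\}$, where $v_i=sx_i$. Define an isotopy by $f(v_2v_3)=z$, $f(cv_4)=-e$, and $f=0$ on the other monomials of length at least two. Then
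$$\delta F(v_1v_2v_3v_4)=cv_4=F(cv_4+e).$$
So the structure $F^{-1}\delta F$ has $b_4(v_1v_2v_3v_4)=e\notin\K c$.
\end{example}

We turn to exact recovery. As in \cite{BMM,Markl}, the idea is to use a defining system as the components of a morphism. Repeated entries are allowed: the hypothesis below holds for $\langle x,x,y,y,x\rangle$ when $x$ and $y$ are linearly independent.

\begin{theorem}\label{exact}
Let $x^\alpha\in\langle x^\alpha_1,\dots,x^\alpha_{n_\alpha}\rangle$ be any family of elements of Massey products. If the tensors $x^\alpha_i\otimes x^\alpha_{i+1}$, indexed by the pairs $(\alpha,i)$ with $1\le i<n_\alpha$, are linearly independent, then one structure on $H$ recovers every $x^\alpha$.
\end{theorem}

\begin{proof}
Fix a structure $\delta$. By Lemma \ref{invariance}, it has defining systems $\{a^\alpha_{ij}\}\subset V$ with values $sx^\alpha$. The words
$$w^\alpha_{ij}=v^\alpha_{i+1}\cdots v^\alpha_j,\qquad j-i\ge2,$$
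are linearly independent. Indeed, among those of a fixed length, the initial segments of length two are linearly independent and the remaining factors are non-zero. So there is an isotopy $F$ with $f(w^\alpha_{ij})=a^\alpha_{ij}$ for all $\alpha,i,j$. Write $n=n_\alpha$. Then $F(w^\alpha_{0n})=\hat a^\alpha_{0n}$, and (\ref{cycle}) gives
$$F^{-1}\delta F(w^\alpha_{0n})=F^{-1}(sx^\alpha)=sx^\alpha .$$
Hence the structure $F^{-1}\delta F$ recovers every $x^\alpha$.
\end{proof}

Any linear relation among the consecutive tensors of a tuple of non-zero classes obstructs recovery in some DGA.

\begin{example}\label{sharp}
Let $v_1,\dots,v_n$, with $n\ge3$, be non-zero homogeneous elements of a graded space $U$ such that the words $v_iv_{i+1}$ are linearly dependent. Choose a relation $\sum_{i\in I}\kappa_i\,v_iv_{i+1}=0$ with $I\ne\emptyset$, all $\kappa_i\neq0$, and all terms of the same degree $p$. Let $V=U\oplus\K z\oplus\Span\{e_i\}_{i\in I}$, with $|z|=p$ and $|e_i|=1+\sum_k|v_k|$. Choose homogeneous linear forms $\phi_k$ on $V$ with $\phi_k(v_k)=1$ which vanish on $z$ and on the $e_i$, and let $\zeta$ be the coordinate along $z$. Define
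$$b(y_1\cdots y_{n-1})=\sum_{i\in I}\phi_1(y_1)\cdots\phi_{i-1}(y_{i-1})\,\zeta(y_i)\,\phi_{i+2}(y_{i+1})\cdots\phi_n(y_{n-1})\;e_i ,$$
and let $b$ vanish in the other lengths. Since $b$ kills every word containing some $e_i$, we have $\delta^2=0$. By Theorem \ref{known}, this is a structure on the cohomology of a DGA.

For $i\in I$, take $a_{i-1,i+1}=z$ and let all other $a_{kl}$ with $l-k\ge2$ be zero. This is a defining system for $v_1,\dots,v_n$ with value $e_i$. On the other hand, for every isotopy $F$,
$$F^{-1}\delta F(v_1\cdots v_n)=\sum_{i\in I}\lambda_ie_i,\qquad\lambda_i=\zeta f(v_iv_{i+1}),$$
and $\sum_i\kappa_i\lambda_i=0$. So no structure recovers the element $s^{-1}e_i$ of the Massey product.
\end{example}

We next determine which structures come from contractions. A contraction of $A$ onto $H$ amounts to a decomposition $sA=B\oplus b_1^AB\oplus i(V)$, where $B$ is a complement of the cocycles and $i$ is a linear choice of representatives. Let $q\colon sA\to V$ be the projection. Let $K$ be inverse to $b_1^A$ on $b_1^AB$ and zero on the other two summands. The \emph{induced} structure and its connecting morphism are given by the bar form of the recursion of \cite{Merk}:
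\begin{equation}\label{transfer}
j_1=i,\qquad\lambda_n=\sum_{k=1}^{n-1}b_2^A(j_k\otimes j_{n-k}),\qquad j_n=-K\lambda_n,\qquad b_n=q\lambda_n\qquad(n\ge2).
\end{equation}

\begin{lemma}\label{criterion}
A structure is induced by a contraction if and only if it has a connecting morphism $j$ such that $j(T^{\ge2}V)$ contains no non-zero cocycle.
\end{lemma}

\begin{proof}
The condition is necessary because $\Img K=B$. Conversely, take $i=j|_V$ and choose a graded complement $B$ of the cocycles containing $j(T^{\ge2}V)$. Then $qj=\pi$ and $Kj=0$, and $Kb_1^Aj=j$ on $T^{\ge2}V$. Applying $q$ and $K$ to (\ref{connecting}) gives exactly (\ref{transfer}).
\end{proof}

\begin{theorem}\label{cochains}
Let $A$ be the DGA of a pointed connected CW complex $X$ of finite type. Then every structure on $H=\widetilde H^*(X;\K)$ is induced by a contraction of $A$.
\end{theorem}

\begin{proof}
We may assume that $X$ is not a point. Fix a structure $\delta$. We shall alter its connecting morphism, so as to prescribe it on a contractible family of singular simplices, in such a way that Lemma \ref{criterion} applies.

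\emph{Step 1.} We use the standard gauge action on twisting cochains. For a DGA $E$, give $\Hom(TV,E)$ the convolution product and the differential $\mathcal D\phi=d\phi-(-1)^{|\phi|}\phi\delta$, and adjoin a unit. A \emph{twisting cochain} is an element $\tau$ of degree one with $\mathcal D\tau=\tau^2$. Equation (\ref{connecting}) says that $s^{-1}j$ is a twisting cochain with values in $A$. The elements $\theta=1+h$, with $h\in\Hom^0(TV,E)$, form a group. It acts on twisting cochains on the right by
$$\tau^\theta=\theta^{-1}\tau\theta-\theta^{-1}\mathcal D\theta .$$
On $V$ we have $\tau^\theta=\tau-dh$. So for $E=A$ the action takes connecting morphisms of $\delta$ to connecting morphisms of $\delta$.

If $E$ is acyclic, the action is transitive. To see this, let $\sigma$ be a twisting cochain and put $R=\mathcal D\theta+\theta\sigma$, so that $\mathcal DR=R\sigma$. If $R$ vanishes on words of length less than $n$, this identity gives $dR=0$ on $V^{\otimes n}$, since $\delta$ lowers the length. As $E$ is acyclic, we can change $h$ on $V^{\otimes n}$ so that $R$ vanishes there too. By induction we reach $R=0$, that is, $\sigma=0^\theta$.

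Elements of the group lift along surjections. Therefore, if $\rho\colon A\to E$ is a surjection onto an acyclic DGA, every twisting cochain with values in $E$ equals $\rho s^{-1}j$ for some connecting morphism $j$ of $\delta$. By Lemma \ref{criterion}, it suffices to find such an $E$ and a twisting cochain $\sigma\colon TV\to E$ for which $d\sigma$ is injective on $T^{\ge2}V$.

\emph{Step 2.} The space $V$ has a countable homogeneous basis, in non-negative degrees. For each monomial $\omega$ of length at least two and degree $k$ in this basis, let $\Delta_\omega$ be the simplex with ordered vertices $0,1,\dots,k+2,*$. Let $W$ be the wedge of these simplicial sets at $*$. Choose an embedding $[0,1]\to X$ sending $0$ to the base point. Send $*$ to $0$ and the other vertices of $W$ to distinct points of $(0,1]$, and extend affinely. This embeds $W$ in the singular complex of $X$. Hence $A$ surjects onto the acyclic DGA $E=\prod_\omega E_\omega$, where $E_\omega$ consists of the simplicial cochains of $\Delta_\omega$ vanishing at $*$.

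\emph{Step 3.} Fix $\omega=v_1\cdots v_n$ of degree $k$, and put $p=|v_1|$. Let $\alpha,\beta\in E_\omega$ be dual to the faces $[0,\dots,p]$ and $[p+2,\dots,k+2]$. For $w\in TV$, let $\phi(w)$ and $\psi(w)$ be the coefficients in $w$ of the monomials $v_1$ and $v_2\cdots v_n$. Define
$$h(w)=\phi(w)\alpha+\psi(w)\beta,\qquad\theta=1+h,\qquad\sigma_\omega=0^\theta=-\theta^{-1}(dh-h\delta).$$
We have $\alpha\beta=\beta\alpha=0$, $\alpha^2\in\{0,\alpha\}$ and $\beta^2\in\{0,\beta\}$. So $\theta^{-1}=1+h'$, where $h'(w)=\phi'(w)\alpha+\psi'(w)\beta$ and $\phi'=-\phi$ on $V$. Composition with $d$ is a derivation of the convolution product, so
$$d\sigma_\omega=-(dh')(dh)+d\big(\theta^{-1}\cdot(h\delta)\big).$$

Take $w\in T^{\le n}V$ of degree $k$, and evaluate $d\sigma_\omega(w)$ on the face $[0,\dots,k+2]$. The second term has values in the span of $d\alpha$ and $d\beta$, which have degree at most $k+1$, so it contributes nothing. The first term is a combination of products of two factors, each equal to $d\alpha$ or $d\beta$. Now $d\alpha$ is supported on faces containing $0$ and $d\beta$ on faces containing $k+2$. Hence only $d\alpha\cdot d\beta$ contributes, and its value is $\pm1$. Writing $\Delta w=\sum w'\otimes w''$, the result is $\pm\sum\phi'(w')\psi(w'')$. Only terms with $w''$ of length $n-1$ count, and in these $w'$ is a single letter. So the result is, up to sign, the coefficient of $\omega$ in $w$.

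Let $\sigma=(\sigma_\omega)_\omega$. If $w\in T^{\ge2}V$ is homogeneous and non-zero, and $\omega$ is a monomial of maximal length in $w$, we have shown that $d\sigma_\omega(w)\neq0$. Thus $d\sigma$ is injective on $T^{\ge2}V$.
\end{proof}

\section{Detecting Massey products simultaneously}

The counterexample of \cite{BMM} to \cite[Thm.~3.1]{LPWZ} leaves open whether that statement holds for a well chosen structure. Before settling this, we record two cases in which detection is automatic. The second is \cite[Thm.~3.2]{BMM}, stated there for contractions; compare \cite[Prop.~4.17]{LW}.

\begin{lemma}\label{automatic}
Every structure detects the non-empty Massey products having a zero entry. A structure with $m_k=0$ for $k\le N-2$ detects all Massey products of order $N$.
\end{lemma}

\begin{proof}
Take a defining system in the given structure. If $v_i=0$, replace $a_{kl}$ by $0$ whenever $k<i\le l$. Then $\hat a_{kl}=0$ for these pairs and the other $\hat a_{kl}$ are unchanged. We get a defining system with value $0=b(v_1\cdots v_N)$.

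In the second case, $b(v_{k+1}\cdots v_l)=b(\hat a_{kl})=0$ for $l-k\le N-1$, since the other words in $\hat a_{kl}$ have length at most $N-2$. So we again get a defining system by setting $a_{kl}=0$ for $l-k\ge2$, and its value is $b(v_1\cdots v_N)$.
\end{proof}

Our spaces come from the following classical construction. Let $\mathcal U$ be a finite set of letters of positive degrees. Let $R_1,\dots,R_p$ be homogeneous integral combinations of iterated graded commutators of at least two letters. The loop space of $\bigvee_{u\in\mathcal U}S^{|u|+1}$ has homology $\Z\langle\mathcal U\rangle$, and $R_i$ is the Hurewicz image of the adjoint of a combination of Whitehead products \cite{Sam}. Attach a cell of dimension $|R_i|+2$ along each of these, and call the result $X$. By \cite{AH}, for every field $\K$ the chain algebra of $\Omega X$ has the minimal free model
\begin{equation}\label{AH}
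\big(\K\langle\mathcal U,c_1,\dots,c_p\rangle,\partial\big),\qquad\partial\,\mathcal U=0,\quad\partial c_i=R_i .
\end{equation}
By Adams' theorem \cite{Adams}, the graded dual of $(\K\oplus TV,\delta)$ is also a minimal free model, for any structure $\delta$ on $\widetilde H^*(X;\K)$. Such models are unique up to isomorphism \cite{BL}, so (\ref{AH}) is itself dual to a structure. If we denote the dual basis of $V$ by the same letters, changing the signs of the $c_i$ if necessary, this structure is
\begin{equation}\label{reference}
b(w)=\sum_iR_i(w)\,c_i .
\end{equation}
Here $R(w)$ is the coefficient of the monomial $w$ in $R$, extended linearly in $w$.

\begin{theorem}\label{universal}
Let $n\ge4$ and let $\mathcal S$ be a finite system of polynomial equations with integer coefficients. There is a finite simply connected complex $X$ with the following properties over every field $\K$. Every structure on $\widetilde H^*(X;\K)$ has $m_k=0$ for $k\le n-3$, every non-empty Massey product of $n$ or more non-zero classes is $\{0\}$, and the following are equivalent:
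\begin{itemize}
\item[(a)] $\mathcal S$ has a solution in $\K$;
\item[(b)] some structure has $m_k=0$ for all $k\ge n$;
\item[(c)] some structure detects all Massey products;
\item[(d)] some structure detects all Massey products of order $n$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The complex.} By introducing new unknowns for products, we may assume that $\mathcal S$ consists of equations of degree at most two in $T_1,\dots,T_r$. Write each of them as $\sum_{i,j=0}^rq^{ij}T_iT_j=0$, with $T_0=1$. List the bilinear forms $\sum q^{ij}\lambda_i\gamma_j$, together with the forms $\lambda_0\gamma_j-\lambda_j\gamma_0$ for $1\le j\le r$, as
$$\beta_\ell(\lambda,\gamma)=\sum_{i,j=0}^r\beta_\ell^{ij}\lambda_i\gamma_j,\qquad 1\le\ell\le L.$$
Then (a) holds if and only if there are $\lambda,\gamma\in\K^{r+1}$ with
\begin{equation}\label{system}
\lambda_0=\gamma_0=1,\qquad\beta_\ell(\lambda,\gamma)=0\quad(1\le\ell\le L).
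\end{equation}
Let $\mathcal U$ consist of the following letters, all of even degree:
$$\begin{array}{c|ccccccc}
\text{letter}&t&y&y'&u'_0,u'_1&u_0,\dots,u_L&z_0,\dots,z_r&z'\\ \hline
\text{degree}&14&16&20&22&26&30&34
\end{array}$$
Write $\{u,z\}=[[\cdots[[u,t],t]\cdots,t],z]$, with $n-4$ copies of $t$, and set
\begin{align*}
P_j&=\sum_{\ell=1}^L\sum_{i=0}^r\beta_\ell^{ij}\{u_\ell,z_i\}\qquad(1\le j\le r),\\
P_0&=\sum_{\ell=1}^L\sum_{i=0}^r\beta_\ell^{i0}\{u_\ell,z_i\}+\{u_0,\,z_0-[y,t]\},\\
Q&=\{u'_0,z'\}+\{u'_1,\,z'-[y',t]\}.
\end{align*}
All of these have degree $14n$. Let $X$ be the complex whose model (\ref{AH}) has further generators $c_0,\dots,c_r$ of degree $14n+1$ and $e$ of degree $14n+15$, with
$$\partial c_0=P_0+Q,\qquad\partial c_j=P_j\quad(j\ge1),\qquad\partial e=[Q,t].$$
Let $\delta$ be the structure (\ref{reference}). The monomials of $\partial c_j$ have length $n-2$ or $n-1$, and those of $\partial e$ have length $n-1$ or $n$. So $\delta$ vanishes on $T^{\le n-3}V$, and hence so does every $F^{-1}\delta F$.

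\emph{The Massey products.} Let $v_1,\dots,v_N\in V$ be non-zero and homogeneous, and let $\{a_{kl}\}$ be a defining system for them in $\delta$. Every $v_i$ has degree at least $14$. If $R(\hat a_{kl})\ne0$ for a polynomial $R$, then $v_{k+1},\dots,v_l$ can be cut into consecutive blocks whose degrees are those of the letters of a monomial of $R$.

We claim that $Q(\hat a_{kl})=0$ for $(k,l)\ne(0,N)$. Suppose not. Then also $P_0(\hat a_{kl})\ne0$, because the sum of the two is the coefficient of $c_0$ in $b(\hat a_{kl})=0$. Each monomial of $Q$ has a letter of degree $22$, and a block of that degree is a single entry. So one of $v_{k+1},\dots,v_l$ has degree $22$. Any block containing this entry has degree $22$ or at least $36$. But the letters of $P_0$ have degrees $14$, $16$, $26$ and $30$, a contradiction.

It follows that the coefficient of $e$ in the value of the system is
$$[Q,t](\hat a_{0N})=\sum_{0<l<N}\big(Q(\hat a_{0l})\,t(\hat a_{lN})-t(\hat a_{0l})\,Q(\hat a_{lN})\big)=0 .$$
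Thus every Massey product of non-zero classes has its values in $\Span\{c_j\}$.

Next, a monomial of $\partial c_j$ consists either of $n-1$ letters of degree less than $28$, or of $n-3$ such letters and one of degree less than $42$. A block of degree less than $28$ has one entry, and a block of degree less than $42$ has at most two. So $c_j$ can occur in the value only if $N\le n-1$. Therefore the value is zero when $N\ge n$.

\emph{(a) implies (b).} Let $\lambda,\gamma$ satisfy (\ref{system}). In the model (\ref{AH}), replace the generators $z_i$ and $e$ by
$$\tilde z_i=z_i-\lambda_i[y,t],\qquad\tilde e=e-\sum_j\gamma_j[c_j,t],$$
and keep the others. This change of generators is dual to an isotopy. It is therefore enough to check that, in the new generators, the differential of each generator has only monomials of length less than $n$. We have $\partial\tilde z_i=0$, and the monomials of $\partial c_j$ still have length $n-2$ or $n-1$. Since $\gamma_0=1$, we have $\partial\tilde e=-[\sum_j\gamma_jP_j,t]$. Using also $\lambda_0=1$,
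$$\sum_j\gamma_jP_j=\{u_0,\tilde z_0\}+\sum_{\ell,i,j}\beta_\ell^{ij}\gamma_j\{u_\ell,\tilde z_i\}+\sum_\ell\beta_\ell(\lambda,\gamma)\{u_\ell,[y,t]\}.$$
The last sum vanishes, so all monomials of $\partial\tilde e$ have length $n-1$.

\emph{(b) implies (c).} Products of order at most $n-1$, and products with a zero entry, are detected by Lemma \ref{automatic}. Each remaining non-empty product is $\{0\}$, and the corresponding multiplication is zero.

\emph{(c) implies (d)} trivially.

\emph{(d) implies (a).} Consider the following words of length $n$:
$$w_\ell=u_\ell\,t^{n-4}\,y\,t\,t\quad(0\le\ell\le L),\qquad w'_i=u'_i\,t^{n-4}\,y'\,t\,t\quad(i=0,1).$$
Let $u$ stand for any of the letters $u_\ell,u'_i$. The map $b$ vanishes on monomials which contain no such letter. The part of $\{u,\xi\}$ beginning with $u$ is $ut^{n-4}\xi$, and the part of $[\{u,\xi\},t]$ beginning with $u$ is $ut^{n-4}\xi t$. These remarks determine $b$ on all the words that occur below.

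First, the Massey product of the letters of each of these words is non-empty. The element $a_{n-3,n-1}$ corresponds to the block $yt$ or $y't$. Take it to be $0$ for $w_\ell$ with $\ell\ge1$, to be $z_0$ for $w_0$, and to be $iz'$ for $w'_i$. Let all other $a_{kl}$ with $l-k\ge2$ be zero. The only equation to be checked is $b(\hat a_{0,n-1})=0$, and it holds by the definition of $P_j$ and $Q$. By what we proved above, all these products are $\{0\}$.

Now let $F^{-1}\delta F$ be an arbitrary structure. Its operations are given by $b'=g\delta F$, where $g=\pi F^{-1}$ has degree zero and is the identity on $V$. For degree reasons, there are scalars $\lambda_i,\mu,\gamma_j$ with
$$f(yt)=\sum_i\lambda_iz_i,\qquad f(y't)=\mu z',\qquad g(c_jt)=-\gamma_je .$$
The space $V$ is zero in degree $28$ and in all even degrees above $34$. So the only blocks of $w_\ell$ of length at least two on which $f$ can be non-zero are $yt$ and $ty$. Hence
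$$F(w_\ell)=w_\ell+u_\ell\,t^{n-4}f(yt)\,t+u_\ell\,t^{n-5}f(ty)\,t\,t,$$
where the last term is absent if $n=4$. The same formula holds for $w'_i$, with $u'_i$ and $y'$ in place of $u_\ell$ and $y$. On these words $\delta$ acts only through initial segments, and it kills the last term. We obtain, for $1\le\ell\le L$ and $i=0,1$,
$$\delta F(w_\ell)=\sum_{k,j}\beta_\ell^{kj}\lambda_k\,c_jt,\qquad\delta F(w_0)=(\lambda_0-1)\,c_0t,\qquad\delta F(w'_i)=(\mu-i)(c_0t+e).$$
Applying $g$ gives
\begin{equation}\label{values}
b'(w_\ell)=-\beta_\ell(\lambda,\gamma)\,e,\qquad b'(w_0)=(1-\lambda_0)\gamma_0\,e,\qquad b'(w'_i)=(\mu-i)(1-\gamma_0)\,e .
\end{equation}
If the structure detects all products of order $n$, these values are all zero. As $\mu$ cannot be both $0$ and $1$, the third equation gives $\gamma_0=1$. The second then gives $\lambda_0=1$, and the first completes (\ref{system}).
\end{proof}

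\begin{corollary}\label{optimal}
For each $n\ge4$ there is a finite simply connected complex with the following property. Over every field and for every structure, there are classes with $\langle x_1,\dots,x_n\rangle=\{0\}$ such that $m_n(x_1,\dots,x_n)$ lies outside the space spanned by $D_{n-2}$ and by all Massey products, of all orders, of non-zero classes.
\end{corollary}

\begin{proof}
Take for $\mathcal S$ the equation $1=0$. For every structure, one of the values (\ref{values}) is a non-zero multiple of $e$. We have seen that Massey products of non-zero classes have their values in $\Span\{c_j\}$, and also $sD_{n-2}\subset b(T^{\le n-2}V)\subset\Span\{c_j\}$.
\end{proof}

\begin{remark}
The same complex shows that the hypothesis $m_k=0$ for $k\le n-2$ in \cite[Thm.~3.2]{BMM} cannot be relaxed to $k\le n-3$, even if one asks only for one structure detecting all products of order $n$. The equation $T^2+1=0$ gives a complex whose Massey products are all detected by one structure over $\mathbb C$, but by none over $\mathbb R$. For a prime $p$, the equation $p=0$ gives a complex for which such a structure exists exactly in characteristic $p$. An algorithm deciding the question over $\Q$ for these complexes would solve Hilbert's tenth problem over $\Q$.
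\end{remark}

The large degrees above serve to control all the Massey products of $X$. For the failure of detection alone, the smallest possible degrees suffice.

\begin{example}\label{six}
Take $n=4$ and the equation $1=0$, so that $r=0$, $L=1$ and $\beta_1=\lambda_0\gamma_0$. Give the letters $t,y,y',u_0,u_1,u'_0,u'_1$ degree $1$, and the letters $z_0,z'$ degree $2$. With graded commutators, the model is given by
$$Q=[u'_0,z']+[u'_1,z'-[y',t]],\qquad\partial c_0=[u_1,z_0]+[u_0,z_0-[y,t]]+Q,\qquad\partial e=[Q,t].$$
The complex $X$ is obtained from a wedge of seven $2$-spheres and two $3$-spheres by attaching one $5$-cell and one $6$-cell.

Since $V^3=0$, the terms of $F(u_\ell\,y\,t\,t)$ which contain one of the letters $u_0,u_1,u'_0,u'_1$ are
$$u_\ell\,y\,t\,t,\qquad u_\ell\,f(yt)\,t,\qquad u_\ell\,y\,f(tt),$$
and $\delta$ kills the last one. The same holds for the words $w'_i$. No signs arise, because $\delta$ acts only through initial segments. So (\ref{values}) remains valid, with $\lambda_0$ the coefficient of $z_0$ in $f(yt)$ and $\mu$ the coefficient of $z'$ in $f(y't)$. Hence no structure has $b'=0$ on all four words $w_0,w_1,w'_0,w'_1$.

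The four Massey products are non-empty, by the same defining systems as before. Every value for $w_0$ or $w_1$ is zero, because $\partial e$ involves neither $u_0$ nor $u_1$. For $w'_i$, let $\mu$ be the coefficient of $z'$ in $a_{13}$. Then $b(\hat a_{03})=(\mu-i)c_0$ must vanish, and so the value $(\mu-i)e$ is zero too. Thus all four products are $\{0\}$, and over no field does a structure detect them all.

In a simply connected complex of dimension at most five, products of four or more non-zero classes lie in zero cohomology groups. Together with Lemma \ref{automatic}, this shows that every structure then detects all Massey products. So the dimension six is optimal.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, On the cobar construction, \emph{Proc. Nat. Acad. Sci. U.S.A.} 42 (1956), 409--412.

\bibitem{AH} J.~F. Adams and P.~J. Hilton, On the chain algebra of a loop space, \emph{Comment. Math. Helv.} 30 (1956), 305--330.

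\bibitem{BL} H.~J. Baues and J.-M. Lemaire, Minimal models in homotopy theory, \emph{Math. Ann.} 225 (1977), 219--242.

\bibitem{BMM} U. Buijs, J.~M. Moreno-Fern\'andez and A. Murillo, $A_\infty$ structures and Massey products, \emph{Mediterr. J. Math.} 17 (2020), Paper No.~31; numbering as in arXiv:1801.03408.

\bibitem{CG} X.~Z. Cheng and E. Getzler, Transferring homotopy commutative algebraic structures, \emph{J. Pure Appl. Algebra} 212 (2008), 2535--2542.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real homotopy theory of K\"ahler manifolds, \emph{Invent. Math.} 29 (1975), 245--274.

\bibitem{FM} O. Flynn-Connolly and J.~M. Moreno-Fern\'andez, Higher order Massey products for algebras over algebraic operads, arXiv:2304.13411.

\bibitem{GM} V.~K.~A.~M. Gugenheim and J.~P. May, On the theory and applications of differential torsion products, \emph{Mem. Amer. Math. Soc.} 142 (1974).

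\bibitem{Kad} T.~V. Kadeishvili, On the homology theory of fibre spaces, \emph{Russian Math. Surveys} 35 (1980), no.~3, 231--238.

\bibitem{Keller} B. Keller, Introduction to $A$-infinity algebras and modules, \emph{Homology Homotopy Appl.} 3 (2001), 1--35.

\bibitem{LH} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem{LW} W. Li and S. Wu, Massey product and twisted cohomology of $A$-infinity algebras, arXiv:0912.1775.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic Homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{LPWZ} D.-M. Lu, J.~H. Palmieri, Q.-S. Wu and J.~J. Zhang, $A$-infinity structure on Ext-algebras, \emph{J. Pure Appl. Algebra} 213 (2009), 2017--2037.

\bibitem{Markl} M. Markl, Strong minimal model theorem and Massey products, arXiv:2404.19607.

\bibitem{MR} M. Markl and C.~L. Rogers, Which homotopy algebras come from transfer?, arXiv:2006.00072.

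\bibitem{Massey} W.~S. Massey, Some higher order cohomology operations, in \emph{Symposium internacional de topolog\'{\i}a algebraica}, Mexico City, 1958, 145--154.

\bibitem{May} J.~P. May, Matric Massey products, \emph{J. Algebra} 12 (1969), 533--568.

\bibitem{Merk} S.~A. Merkulov, Strong homotopy algebras of a K\"ahler manifold, \emph{Internat. Math. Res. Notices} (1999), no.~3, 153--164.

\bibitem{Sam} H. Samelson, A connection between the Whitehead and the Pontryagin product, \emph{Amer. J. Math.} 75 (1953), 744--752.

\bibitem{Sta} J. Stasheff, \emph{$H$-spaces from a Homotopy Point of View}, Lecture Notes in Math. 161, Springer, 1970.

\end{thebibliography}

\end{document}
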